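\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\bP{\mathbf{P}}\def\bE{\mathbf{E}}
\def\mcr{\mathscr}\def\eps{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A direct construction of continuous-state branching}

\smallskip

\centerline{\Large\bf processes in varying environments}

\bigskip\bigskip

{\narrower{\narrower

\noindent\textit{Abstract}: Fang and Li (2022) obtained the continuous-state branching process in varying environments as the pathwise unique solution of a stochastic equation with fixed times of discontinuity. We give a short proof of their theorem under the same hypotheses. One stability estimate yields both the uniqueness and the convergence of an Euler scheme on the given probability space. The law of the solution is then found by an integration by parts.

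\par}\par}

\bigskip

\section{Introduction}

Continuous-state branching processes go back to Feller (1951) and Ji\v{r}ina (1958), and Lamperti (1967) identified them with the scaling limits of Galton--Watson processes. For their description by stochastic equations in the time-homogeneous case, see Bertoin and Le~Gall (2006), Dawson and Li (2006, 2012) and Fu and Li (2010). When the offspring law depends on the generation, the limits found by Bansaye and Simatos (2015) are inhomogeneous and may jump at deterministic times. Such a limit is a \textit{continuous-state branching process in varying environments} (CBVE-process). This means a Markov process in $[0,\infty]$ whose transition semigroup satisfies
\begin{equation}\label{Q}
\int_{[0,\infty]}\e^{-\lambda y}Q_{r,t}(x,\d y)=\e^{-xv_{r,t}(\lambda)},\qquad \lambda>0,\ x\in[0,\infty],
\end{equation}
for continuous maps $v_{r,t}$ of $(0,\infty)$ into itself, where $\e^{-\infty}=0$. The general existence theorem is due to Fang and Li (2022). Li and Zhang (2025a, 2025b) adapted their method to two types under a moment condition. Gumenyuk et al.\ (2022+) used Loewner theory to study the semigroups in the stochastically continuous case.

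The aim of this note is to simplify the proof of Fang and Li. We first recall their setting. Throughout, ``positive'' means $\ge0$, and $\int_r^t$ is taken over $(r,t]$. Let $b_1$ be a c\`adl\`ag function of locally bounded variation and $c$ a continuous increasing function on $[0,\infty)$, both vanishing at zero. Let $m(\d s,\d z)$ be a measure on $(0,\infty)^2$ with $\int_0^t\int_0^\infty(1\wedge z^2)m(\d s,\d z)<\infty$ for all $t$. The triple $(b_1,c,m)$ is \textit{admissible} if, for every $s>0$,
\begin{itemize}
\item[(1.A)] $\delta(s):=\Delta b_1(s)+\int_0^1z\,m(\{s\},\d z)\le1$;
\item[(1.B)] $s$ is not a \textit{bottleneck}, that is, either $\Delta b_1(s)\ne1$ or $m(\{s\}\times(0,\infty))>0$.
\end{itemize}
With $K_1(x,z)=\e^{-xz}-1+xz1_{\{z\le1\}}$, put
\[
\phi(\d s,x)=x\,b_1(\d s)+x^2c(\d s)+\int_0^\infty K_1(x,z)m(\d s,\d z),\qquad x\ge0.
\]
The same formula is used when $x$ is a Borel function of $s$. The backward equation is
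\begin{equation}\label{back}
v_{r,t}(\lambda)=\lambda-\int_r^t\phi(\d s,v_{s,t}(\lambda)),\qquad r\in[0,t].
\end{equation}
For $\lambda<\infty$ its solutions are c\`adl\`ag in $r$, hence bounded, and they satisfy $v_{s-,t}(\lambda)=g_s(v_{s,t}(\lambda))$, where
\begin{equation}\label{g}
g_s(x):=x-\phi(\{s\},x)=(1-\delta(s))x+\int_0^\infty(1-\e^{-xz})m(\{s\},\d z).
\end{equation}
For admissible parameters $g_s$ is strictly increasing, with $g_s(0)=0$.

\begin{theorem}\label{T1}
Suppose $(b_1,c,m)$ is admissible, $t\ge0$ and $\lambda>0$. Then \eqref{back} has exactly one bounded positive solution, and this solution is strictly positive. Formula \eqref{Q} defines a transition semigroup $(Q_{r,t})_{t\ge r}$ on $[0,\infty]$.
\end{theorem}

For $\lambda=\infty$ the right side of \eqref{back} has no literal meaning, so we fix one. We call $w:[0,t]\to[0,\infty]$ a solution with $\lambda=\infty$ if there is $t_0\in[0,t]$ with three properties: $w=\infty$ on $[t_0,t]$; for each $s<t_0$, $w$ is finite on $[0,s]$ and solves \eqref{back} there with $(s,w(s))$ in place of $(t,\lambda)$; and $w(t_0-)=g_{t_0}(\infty):=\lim_{x\to\infty}g_{t_0}(x)$ if $t_0>0$.

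\begin{theorem}\label{T2}
Suppose $(b_1,c,m)$ is admissible. Among the positive solutions of \eqref{back}, the function $v_{\cdot,t}(0):=\lim_{\lambda\downarrow0}v_{\cdot,t}(\lambda)$ is the largest for $\lambda=0$, and $v_{\cdot,t}(\infty):=\lim_{\lambda\uparrow\infty}v_{\cdot,t}(\lambda)$ is the smallest for $\lambda=\infty$.
\end{theorem}

On a space $(\Omega,\mcr F,\mcr F_t,\bP)$ with the usual hypotheses, take an $(\mcr F_t)$-Gaussian white noise $W(\d s,\d u)$ on $(0,\infty)^2$ with intensity $2c(\d s)\d u$, and an $(\mcr F_t)$-Poisson random measure $M(\d s,\d z,\d u)$ on $(0,\infty)^3$ with intensity $m(\d s,\d z)\d u$. Write $\tilde M$ for $M$ minus its intensity. For a bounded positive predictable process $U$, set
\begin{align*}
I_t(U)={}&\int_0^t\int_0^{U(s)}W(\d s,\d u)+\int_0^t\int_0^1\int_0^{U(s)}z\,\tilde M(\d s,\d z,\d u)\\
&-\int_0^tU(s)b_1(\d s)+\int_0^t\int_1^\infty\int_0^{U(s)}z\,M(\d s,\d z,\d u).
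\end{align*}
Let $X(0)\in[0,\infty)$ be $\mcr F_0$-measurable and write $X_-(s)=X(s-)$. The stochastic equation is
\begin{equation}\label{sde}
X(t)=X(0)+I_t(X_-),\qquad t\ge0.
\end{equation}
A \textit{solution} is an adapted c\`adl\`ag process in $[0,\infty]$ which satisfies \eqref{sde} when stopped at each of the times $\inf\{t\ge0:X(t)\ge k\}$, and for which $0$ and $\infty$ are traps. The latter means that $X$ stays at either point once $X$ or $X_-$ has reached it. The main theorem is the following.

\begin{theorem}\label{T3}
Suppose $(b_1,c,m)$ is admissible. Then \eqref{sde} has a solution, which is pathwise unique. It is a CBVE-process whose transition semigroup is the one in Theorem~\ref{T1}.
\end{theorem}

All three theorems belong to Fang and Li (2022); our comparisons refer to their preprint of February 2020. They start from the semigroup, which they build under a moment condition by iteration, an $h$-transformation and an approximation of $\phi$. They then realize the process, compute its characteristics, and reconstruct the noises on extensions of the probability space, with a special representation at the fixed discontinuities. A comparison theorem and two further limits remove the moment conditions.

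We start from the noises instead. The key step is Proposition~\ref{stab}, which says that two approximate solutions of \eqref{sde} are close. It gives existence and uniqueness together, and it treats fixed and random jump times alike. The backward equation is solved by one Picard iteration, and the solution of \eqref{sde} supplies the kernels in \eqref{Q}. Thus we need no weak solution, no representation theorem, no theory of Bernstein functions and no moment condition.

Several ingredients are borrowed. Our test function is an explicit variant of those of Yamada and Watanabe (1971). Its use for jumps that preserve order follows Fu and Li (2010) and Li and Pu (2012, Lemma~3.1), as does the comparison theorem of Fang and Li. Euler schemes were combined with such functions by Yamada (1978), Zhao (2008) and Gy\"ongy and R\'asonyi (2011). Schemes that are updated when the path has moved by $\eps$ are due to Bichteler (1981); see also Karandikar (1995). The comparison of \eqref{back} with a linear equation and the martingale $\e^{-v_{s,t}(\lambda)X(s)}$ both appear in the work of Fang and Li.

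Section~2 collects facts about the integrals. The backward equation is solved in Section~3 and the stochastic equation, up to explosion, in Section~4. The theorems are deduced in Section~5.

\section{Preliminaries}

From now on the parameters are admissible. Let $\|b_1\|$ be the variation measure of $b_1$, and put
\[
q(\d s)=2c(\d s)+\int_0^\infty(1\wedge z^2)m(\d s,\d z),\qquad A=\|b_1\|+q,\qquad A(t)=A(0,t].
\]
We use the classical inequality $\int_r^tA(s,t]^nA(\d s)\le A(r,t]^{n+1}/(n+1)$, which is valid in the presence of atoms. It gives the convergence of Picard iterations for backward equations, and Gronwall's inequality: if $f\ge0$ is bounded and $f(r)\le a+C\int_r^tf(s)A(\d s)$ on $[0,t]$, then $f(r)\le a\e^{CA(r,t]}$. The forward version holds with $f(s-)$ under the integral. We also use the product formula for linear equations; see Gill and Johansen (1990). If $\gamma$ is a finite signed measure on $(0,t]$ with nonatomic part $\gamma_c$, the only bounded solution of $w(r)=\lambda-\int_r^tw(s)\gamma(\d s)$ is
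\begin{equation}\label{prod}
w(r)=\lambda\e^{-\gamma_c(r,t]}\prod_{r<s\le t}(1-\gamma\{s\}).
\end{equation}

The increments of $W$ and $M$ after time $r$ are independent of each other and, jointly, of $\mcr F_r$. (This need not be assumed. The exponential martingales of $W$ are continuous, while those of $M$ on sets of finite intensity have finite variation, so their products are martingales.) Integrals against $W$ and $\tilde M$ are the usual $L^2$-integrals against orthogonal martingale measures; see Walsh (1986, Chapter~2). That theory allows $M$ to have many points with the same time coordinate. In particular $I(U)$ is c\`adl\`ag, and $I_{t\wedge\tau}(U)=I_t(U1_{(0,\tau]})$ for stopping times $\tau$.

Let $J(U)$ be defined like $I(U)$, but with $z$ replaced by $1$ in the last integral, and put $b(\d s)=b_1(\d s)-m(\d s,(1,\infty))$. Then $\|b\|\le A$, and for bounded positive predictable $U,V$,
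\begin{equation}\label{dec}
J_t(U)-J_t(V)=N(t)-\int_0^t(U-V)(s)b(\d s),\qquad \langle N\rangle(t)=\int_0^t|U-V|(s)q(\d s),
\end{equation}
where $N$ is a square-integrable martingale. Call a point $(s,z,u)$ of $M$ \textit{separating} if $z>1$ and $(U\wedge V)(s)<u\le(U\vee V)(s)$. There are finitely many such points in bounded time, and $I(U)-I(V)=J(U)-J(V)$ before the first of them.

\begin{lemma}\label{basic}
Let $U$ be a bounded positive predictable process and $f$ a bounded positive Borel function on $[0,t]$.
\begin{itemize}
\item[\rm(i)] Almost surely, for all $s>0$,
\[
\Delta I_s(U)=\int_0^\infty\int_0^{U(s)}z\,M(\{s\},\d z,\d u)-\delta(s)U(s).
\]
The same holds for $J(U)$ with $z\wedge1$ as the integrand.
\item[\rm(ii)] If $U_n$ are uniformly bounded positive predictable processes and $\bE\int_0^t|U_n-U|\,\d A\to0$, then $\int_0^tf\,\d I(U_n)\to\int_0^tf\,\d I(U)$ in probability.
\item[\rm(iii)] The following process is a martingale on $[0,t]$:
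\[
E^{f,U}(s)=\exp\Big\{-\int_0^sf(r)\,\d I_r(U)-\int_0^sU(r)\phi(\d r,f(r))\Big\}.
\]
\end{itemize}
\end{lemma}

\proof (i) The integral against $W$ is continuous because $c$ is. Discard the part $z\le\eps$ of the integral against $\tilde M$. What remains is a Stieltjes integral, so the formula holds with the restriction $z>\eps$ in the integral and in the definition of $\delta$. By Doob's inequality, the discarded part tends to zero locally uniformly, a.s.\ along some sequence $\eps\downarrow0$. The two terms on the right converge monotonically, and $\delta(s)$ is finite.

(ii) With $J$ in place of $I$, this follows from \eqref{dec}. The expected number of points up to time $t$ that separate $U_n$ and $U$ is at most $\bE\int_0^t|U_n-U|\,\d A$, which tends to zero.

(iii) For a constant $x\ge0$, the Laplace functionals of $W$ and $M$ give
\[
\bE\Big[\exp\Big\{-\int_r^sf\,\d I(x)\Big\}\,\Big|\,\mcr F_r\Big]=\exp\Big\{x\int_r^s\phi(\d y,f(y))\Big\}.
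\]
This proves the claim when $U=\sum_i\xi_i1_{(t_i,t_{i+1}]}$ is a finite sum, with $\xi_i$ finitely valued and $\mcr F_{t_i}$-measurable. A general $U$ is a limit in $L^1(\bP\otimes A)$ of such processes $U_n$ with the same bound. By (ii), $E^{f,U_n}(s)\to E^{f,U}(s)$ in probability. Moreover $(E^{f,U_n})^2\le CE^{2f,U_n}$ with a constant $C$ independent of $n$. So the sequence is bounded in $L^2$ and converges in $L^1$. \qed

\section{The backward equation}

Fix $0<a\le B$. There is a constant $C=C(a,B)$ such that, for $x\in[0,B]$ and $y\in[a,B]$,
\begin{gather}
|\phi(\d s,x)|\le CA(\d s),\qquad |\phi(\d s,x)-\phi(\d s,y)|\le C|x-y|A(\d s),\label{lip}\\
-\phi(\d s,x)\le(1+x)A(\d s),\qquad y^{-1}\phi(\d s,y)\le B^{-1}\phi(\d s,B).\label{conv}
\end{gather}
Indeed, $|K_1(x,z)-K_1(y,z)|$ is at most $Bz^2|x-y|$ for $z\le1$. For $z>1$ it is at most $2|x-y|/a$, as one sees by treating $x\ge a/2$ and $x<a/2$ separately. For \eqref{conv}, note that $K_1(x,z)\ge-1_{\{z>1\}}$, and that $K_1(\cdot,z)$ is convex and vanishes at zero. Since all these bounds hold for the integrands, $x$ and $y$ may depend on $s$.

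\begin{prop}\label{ode}
For $\lambda>0$, equation \eqref{back} has a unique bounded positive solution. This solution is bounded away from zero on $[0,t]$, and for $r\le s\le t$,
\begin{equation}\label{flow}
v_{r,t}(\lambda)=v_{r,s}(v_{s,t}(\lambda)),\qquad 1+v_{r,t}(\lambda)\le(1+\lambda)\e^{A(r,t]}.
\end{equation}
\end{prop}

\proof Let $B=(1+\lambda)\e^{2A(t)}$, and let $\Gamma$ be the positive part of the signed measure $B^{-1}\phi(\d s,B)$ on $(0,t]$. All atoms of $\Gamma$ are smaller than $1$, because $g_s(B)>0$. Hence
\[
a:=\lambda\e^{-\Gamma_c(0,t]}\prod_{0<s\le t}(1-\Gamma\{s\})\in(0,\lambda].
\]
For real $x$ write $\bar x=(x\vee a)\wedge B$. The coefficient $(x/\bar x)\phi(\d s,\bar x)$ equals $\phi(\d s,x)$ on $[a,B]$ and is linear on either side. By \eqref{lip} it is globally Lipschitz relative to $A$. Picard iteration therefore gives a bounded solution of
\[
v(r)=\lambda-\int_r^tv(s)\gamma(\d s),\qquad\text{where }\gamma(\d s)=\bar v(s)^{-1}\phi(\d s,\bar v(s)).
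\]
By \eqref{conv} we have $\gamma\le\Gamma$, so \eqref{prod} shows that $v\ge a$. Also by \eqref{conv},
\[
-v(s)\gamma(\d s)\le\big(v(s)/\bar v(s)+v(s)\big)A(\d s)\le2(1+v(s))A(\d s),
\]
and Gronwall's inequality gives $1+v\le B$. Thus $\bar v=v$, and $v$ solves \eqref{back}.

If $w$ is another bounded positive solution, apply \eqref{lip} with $x=w(s)$, $y=v(s)$ and a larger $B$. Gronwall's inequality yields $w=v$. The first assertion of \eqref{flow} follows from uniqueness, and the second from \eqref{conv} and Gronwall's inequality. \qed

\section{The stochastic equation}

For $h>0$ define the even convex $C^2$-function
\[
F_h(x)=(|x|+h)\log(1+|x|/h)-|x|.
\]
We have $F_h(0)=0$, $F_h(x)\to\infty$ as $h\downarrow0$ for each $x\ne0$, and
\begin{equation}\label{F}
F_h''(x)=\frac1{|x|+h},\qquad (|x|+h)|F_h'(x)|=F_h(x)+|x|.
\end{equation}

\begin{prop}\label{stab}
Let $h,\eta\in(0,1/2)$ and let $U,V$ be bounded positive predictable processes. Put $R=U-V$ and $D=I(U)-I(V)$. Suppose that
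\begin{equation}\label{hyp}
R\le h+D_-\ \text{ on }\{R>0\},\qquad -R\le h-D_-\ \text{ on }\{R<0\}.
\end{equation}
Then
\[
\bP\Big\{\sup_{s\le t}|D(s)|>\eta\Big\}\le\frac{(3A(t)+2A(t)^2)\e^{A(t)}}{F_h(\eta)}.
\]
\end{prop}

\proof Write $F=F_h$, $Y=J(U)-J(V)$ and $\sigma=\inf\{s:|Y(s)|>\eta\}$. Let $\rho$ be the time of the first separating point, so that $D=Y$ on $[0,\rho)$. If $s\le\rho$ and $R(s)>0$, then Lemma~\ref{basic}(i), the bound $\delta(s)\le1$ and \eqref{hyp} give
\begin{equation}\label{cross}
Y(s-)+h\ge R(s),\qquad Y(s)+h\ge\int_0^\infty\int_{V(s)}^{U(s)}(z\wedge1)M(\{s\},\d z,\d u)\ge0.
\end{equation}
If $R(s)<0$, the same holds with $-Y$ for $Y$ and with $U,V$ exchanged. In particular $|Y(\rho)|\ge1-h>\eta$ when $\rho<\infty$. Hence $\sigma\le\rho$, and it is enough to bound $\bP\{\sigma\le t\}$. Note that $|R|\le|Y_-|+h\le1$ on $(0,\sigma]$.

Let $s\le\sigma$ with $R(s)\ne0$, and put $x=Y(s-)$, $y=Y(s)$. By \eqref{cross} and its mirror image, $|x+\theta(y-x)|+h\ge(1-\theta)|R(s)|$ for $0\le\theta\le1$. So $F''(x)\le1/|R(s)|$ and
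\[
F(y)-F(x)-F'(x)(y-x)=(y-x)^2\int_0^1(1-\theta)F''(x+\theta(y-x))\,\d\theta\le\frac{(y-x)^2}{|R(s)|}.
\]
By \eqref{dec}, the quadratic variation $[Y]$ does not charge $\{R=0\}$. It\^o's formula now gives
\begin{equation}\label{ito}
F(Y(t\wedge\sigma))\le\int_0^{t\wedge\sigma}F'(Y_-)\,\d N-\int_0^{t\wedge\sigma}F'(Y_-)R\,\d b+\int_0^{t\wedge\sigma}\frac{1_{\{R\ne0\}}}{|R|}\,\d[Y].
\end{equation}
The first integral has a bounded integrand and so has mean zero. In the second, $|F'(Y_-)R|\le F(Y_-)+1$ by \eqref{F}. For the third we use
\[
\d[Y]\le2\,\d[N]+2R^2|\Delta b|\,\d\|b\|,\qquad \d\langle N\rangle=|R|\,\d q,
\]
which show that its mean is at most $2A(t)+2A(t)^2$. Therefore
\[
\bE F(Y(t\wedge\sigma))\le G(t):=3A(t)+2A(t)^2+\int_0^t\bE\big[F(Y(s-));\,s\le\sigma\big]A(\d s).
\]
The last integrand is bounded by $F(\eta)$, so $G$ is finite. By Fatou's lemma that integrand is also at most $\liminf_{r\uparrow s}\bE F(Y(r\wedge\sigma))\le G(s-)$. Gronwall's inequality gives $G(t)\le(3A(t)+2A(t)^2)\e^{A(t)}$. Finally, $F(\eta)\bP\{\sigma\le t\}\le\bE F(Y(t\wedge\sigma))$. \qed

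\begin{prop}\label{trunc}
For each $k\ge1$ there is a finite positive adapted c\`adl\`ag process $X_k$ such that
\begin{equation}\label{sdek}
X_k(t)=X(0)+I_t\big((X_k)_-\wedge k\big),\qquad t\ge0.
\end{equation}
Any positive adapted c\`adl\`ag process that satisfies \eqref{sdek} up to a stopping time $\tau$ agrees a.s.\ with $X_k$ on $[0,\tau]$.
\end{prop}

\proof Call $X$ an \textit{$\eps$-solution} if $X=X(0)+I(\xi\wedge k)$ for some positive predictable $\xi$ with $|\xi-X_-|\le\eps$. Take two $\eps$-solutions $X,X'$, and put $U=\xi\wedge k$, $V=\xi'\wedge k$. Where $U>V$ we have
\[
U-V\le\xi-\xi'\le X_--X'_-+2\eps,
\]
and symmetrically where $U<V$. Thus \eqref{hyp} holds with $h=2\eps$. The same is true if the equations hold only up to $\tau$ and $U,V$ are multiplied by $1_{(0,\tau]}$. An exact solution is an $\eps$-solution for every $\eps$, so Proposition~\ref{stab} proves the uniqueness assertion.

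For existence, fix $\eps>0$ and set $T_0=0$, $x_0=X(0)$. On $\{T_n<\infty\}$ define
\begin{gather*}
\xi_n=(x_n-\eps)^+,\qquad Z_n=x_n+I\big((\xi_n\wedge k)1_{(T_n,\infty)}\big),\\
T_{n+1}=\inf\{t\ge T_n:|Z_n(t)-x_n|\ge\eps\},\qquad x_{n+1}=Z_n(T_{n+1}),
\end{gather*}
and let $T_{n+1}=\infty$ on $\{T_n=\infty\}$. The process $\xi^\eps=\sum_n\xi_n1_{(T_n,T_{n+1}]}$ is predictable. So $X^\eps:=X(0)+I(\xi^\eps\wedge k)$ is a finite c\`adl\`ag process on $[0,\infty)$, and it equals $Z_n$ on $[T_n,T_{n+1}]$. It moves by at least $\eps$ between consecutive finite $T_n$, hence $T_n\to\infty$.

We check by induction that $X^\eps\ge0$. Suppose $x_n\ge0$. If $\xi_n=0$, then $X^\eps$ is constant after $T_n$. If $\xi_n>0$, then $X^\eps_-\ge\xi_n$ on $(T_n,T_{n+1}]$, and Lemma~\ref{basic}(i) gives $X^\eps\ge X^\eps_--\xi_n\ge0$ there. In both cases $|\xi_n-X^\eps_-|\le2\eps$ on this interval. So $X^\eps$ is a positive $2\eps$-solution.

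For $\eps'\le\eps<1/8$, Proposition~\ref{stab} applies to $X^\eps-X^{\eps'}$ with $h=4\eps$. Hence, as $\eps\downarrow0$, the processes $X^\eps$ are Cauchy for locally uniform convergence in probability. Their limit $X_k$ is positive, adapted and c\`adl\`ag. Along a subsequence, $\xi^\eps\wedge k\to(X_k)_-\wedge k$ a.s.\ and boundedly, and Lemma~\ref{basic}(ii) yields \eqref{sdek}. \qed

\section{Proofs of the theorems}

\noindent\textit{Proof of Theorems~\ref{T1} and~\ref{T3}.~} \textit{Step~1: construction.} Let $\tau_k=\inf\{t\ge0:X_k(t)\ge k\}$. For $l\ge k$, the process $X_l$ satisfies \eqref{sdek} up to its first entrance into $[k,\infty)$. By Proposition~\ref{trunc}, this entrance time is $\tau_k$ and $X_l=X_k$ on $[0,\tau_k]$. So $\tau_k$ increases to a limit $\tau_\infty$. If $\tau_k<\infty$, then $\tau_k<\tau_l\le\tau_\infty$ as soon as $l>X_k(\tau_k)$. Define
\[
X(t)=\lim_{k\to\infty}X_k(t\wedge\tau_k).
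\]
Then $X=X_k$ on $[0,\tau_k]$ and $X=\infty$ on $[\tau_\infty,\infty)$. The process $X$ is adapted and right-continuous, and it satisfies \eqref{sde} up to each $\tau_k$.

Any solution $X'$ of \eqref{sde} agrees with $X_k$ on $[0,\tau_k]$, again by Proposition~\ref{trunc}. If $\tau_\infty<\infty$, then $X'(\tau_\infty-)=\lim_kX_k(\tau_k)=\infty$, so $X'=\infty$ from $\tau_\infty$ on. Thus $X'=X$, which is the pathwise uniqueness. It remains to examine the left limits and traps of $X$ and to find its law.

\textit{Step~2: a martingale.} Let $w$ be a bounded positive solution of \eqref{back} with $\lambda\in[0,\infty)$, and put $U=X_-1_{(0,\tau_k]}\le k$. Since $w$ has finite variation, $\d(wX)=w\,\d X+X_-\,\d w$ up to $\tau_k$; the bracket is accounted for by writing $w$ instead of $w_-$. Since $\d w(s)=\phi(\d s,w(s))$, this reads
\begin{equation}\label{mart}
\e^{-w(s\wedge\tau_k)X(s\wedge\tau_k)}=\e^{-w(0)X(0)}E^{w,U}(s),\qquad s\in[0,t].
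\end{equation}
By Lemma~\ref{basic}(iii), this process is a martingale, and it takes values in $[0,1]$.

Now take $\lambda>0$ and $w(s)=v_{s,t}(\lambda)$, which is bounded away from $0$ and $\infty$ by Proposition~\ref{ode}. As $k\to\infty$, the left side of \eqref{mart} tends to $Z(s):=\e^{-w(s)X(s)}$. For $s\ge\tau_\infty$ this is because $X(\tau_k)\ge k$. So $Z$ is a bounded right-continuous martingale, and it therefore has left limits. Hence $X$ has left limits in $[0,\infty]$. The positive martingales $Z$ and $1-Z$ stay at zero once they or their left limits vanish, so $\infty$ and $0$ are traps. Thus $X$ is a solution of \eqref{sde}, and
\begin{equation}\label{lap}
\bE\big[\e^{-\lambda X(t)}\,\big|\,\mcr F_r\big]=\e^{-X(r)v_{r,t}(\lambda)},\qquad r\le t,\ \lambda>0.
\end{equation}

\textit{Step~3: the semigroup.} A time shift of the parameters preserves admissibility. We may therefore start the equation at time $r$ from $x<\infty$, and define $Q_{r,t}(x,\cdot)$ as the law of the solution at time $t$. Let $Q_{r,t}(\infty,\cdot)$ be the unit mass at $\infty$. Then \eqref{lap} gives \eqref{Q}, which shows in particular that $v_{r,t}$ is continuous and increasing. The constants and the functions $y\mapsto\e^{-\lambda y}$, $\lambda>0$, span a dense subspace of $C[0,\infty]$. Hence \eqref{Q} shows that $Q_{r,t}$ is a kernel, \eqref{flow} gives the Chapman--Kolmogorov equation, and \eqref{lap} is the Markov property of $X$. Together with Proposition~\ref{ode}, this proves both theorems. \qed

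\noindent\textit{Proof of Theorem~\ref{T2}.~} By dominated convergence, $v_{\cdot,t}(0)$ solves \eqref{back} with $\lambda=0$. Let $w$ be any positive solution with $\lambda=0$, and start $X$ from $1$ at time $r$. Since $w(t)=0$, the martingale \eqref{mart} gives $\e^{-w(r)}\ge\bP\{\tau_k>t\}$. The right side tends to $\bP\{X(t)<\infty\}=\e^{-v_{r,t}(0)}$, so $w(r)\le v_{r,t}(0)$.

Next we show that $v_{\cdot,t}(\infty)$ is a solution with $\lambda=\infty$. By \eqref{flow} and continuity, $v_{r,t}(\infty)=v_{r,s}(v_{s,t}(\infty))$ for $r\le s\le t$. Let $t_0=\inf\{r\le t:v_{r,t}(\infty)=\infty\}$. This identity shows that $v_{\cdot,t}(\infty)$ satisfies the equation on $[0,t_0)$ and is infinite on $(t_0,t]$. It is also infinite at $t_0$. Indeed, if $t_0<t$, then for every $\lambda>0$,
\[
v_{t_0,t}(\infty)=v_{t_0,s}(\infty)\ge v_{t_0,s}(\lambda)\to\lambda\qquad\text{as }s\downarrow t_0.
\]
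For $r<t_0$ we now have $v_{r,t}(\infty)=v_{r,t_0}(\infty)$. From \eqref{flow} and $v_{t_0-,t_0}(\lambda)=g_{t_0}(\lambda)$ we get
\[
1+v_{r,t_0}(\lambda)\le1+v_{r,t}(\infty)\le(1+g_{t_0}(\infty))\e^{A((r,t_0))}.
\]
Letting $r\uparrow t_0$ and then $\lambda\uparrow\infty$ shows that the left limit at $t_0$ is $g_{t_0}(\infty)$.

Finally, let $w$ be any solution with $\lambda=\infty$, and let $t_0$ now be the time attached to $w$. Only $r<t_0$ needs attention. For $\lambda\in(0,\infty)$ we have $v_{t_0-,t}(\lambda)=g_{t_0}(v_{t_0,t}(\lambda))<g_{t_0}(\infty)=w(t_0-)$. So $w(s)>v_{s,t}(\lambda)$ for some $s\in(r,t_0)$. By uniqueness and monotonicity, $w(r)=v_{r,s}(w(s))\ge v_{r,t}(\lambda)$. Hence $w(r)\ge v_{r,t}(\infty)$. \qed

\begin{remark}{\rm
Condition (1.B) is not used in Section~4 or in Step~1 above. Without it, \eqref{sde} therefore still has a pathwise unique solution up to $\tau_\infty$. At a bottleneck $s$ we have $\delta(s)=1$, and $M$ has a.s.\ no point at time $s$. So Lemma~\ref{basic}(i) gives $X(s)=0$ on $\{s<\tau_\infty\}$, which is the behavior described by Fang and Li.}
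\end{remark}

\end{document}
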